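\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathrm K}
\newcommand{\M}{\mathrm M}

\title[Square presentations of canonical modules]{Square presentations of canonical modules and the length of endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

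\begin{document}

\begin{abstract}
Jorgensen and Leuschke asked whether the canonical module of a non-Gorenstein Cohen-Macaulay local ring must have more relations than generators. By idealization, this is equivalent to a question about endomorphisms of cokernels of square matrices over Artinian rings. We answer it affirmatively for a class of matrices of arbitrary size which contains all Hessenberg matrices. The general case is not settled.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the number of generators of a canonical module with the number of its relations.

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$ with canonical module $\K_R$, and let $\beta_i(\K_R)$ be the $i$-th Betti number of $\K_R$. Then $\beta_0(\K_R)$ is the Cohen-Macaulay type $\mathrm r(R)$, and $\beta_1(\K_R)$ is the next Bass number $\ell_R(\Ext_R^{d+1}(R/\m,R))$. D. A. Jorgensen and G. J. Leuschke raised the following.

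\begin{ques}[\cite{JL}]\label{Q}
Does $\beta_1(\K_R)\le\beta_0(\K_R)$ imply that $R$ is Gorenstein?
\end{ques}

The answer is known to be affirmative for Golod rings and for rings with $\m^3=(0)$ (see \cite{CSV, JL}), and for rings of embedding codimension at most three (\cite{A}). These results restrict the structure of the ring. We restrict instead the shape of the presentation of $\K_R$, and allow any codimension, Loewy length, and characteristic. Our answer is a partial one: we do not settle Question \ref{Q} in general, even for $\mathrm r(R)=3$.

We describe the results in the order in which they appear. In Section 2 we check that a counterexample must satisfy $\beta_1(\K_R)=\beta_0(\K_R)$, and we use idealization to remove the canonical module from the problem.

\begin{thm}\label{T1}
For an integer $n\ge2$, the following conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
\item Some Cohen-Macaulay local ring $R$ has $\beta_0(\K_R)=\beta_1(\K_R)=n$.
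\item There are an Artinian local ring $(A,\m)$ and an $n\times n$ matrix $X$ with entries in $\m$ such that the natural map $A\to\End_A(\Coker X)$ is surjective.
\end{enumerate}
\end{thm}

The task is therefore to find endomorphisms which are not scalars. We say that a square matrix $X=(x_{ij})$ satisfies Condition (H) if
$$x_{pa}\,x_{bq}=0\quad\text{whenever}\quad\max\{a,b\}+2\le\min\{p,q\}.$$
This holds if $X$ or its transpose is a \emph{Hessenberg matrix}, that is, a matrix with $x_{ij}=0$ for $i\ge j+2$. It is no condition for $2\times2$ matrices, and for $3\times3$ matrices it says $x_{31}x_{13}=0$. After preparing an elimination procedure in Section 3, we prove our main result in Section 4.

\begin{thm}\label{T2}
Let $(A,\m)$ be an Artinian local ring and $n\ge2$. If $X$ is an $n\times n$ matrix with entries in $\m$ which satisfies Condition {\rm (H)}, then
$$\ell_A(\End_A(\Coker X))>\ell_A(A/(\det X)).$$
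\end{thm}

In Section 5 we return to canonical modules and deduce the following.

\begin{thm}\label{T3}
Suppose that $R$ is not Gorenstein. Then $\beta_1(\K_R)>\beta_0(\K_R)$ in each of the following cases.
\begin{enumerate}[{\rm (1)}]
\item In some minimal presentation of $\K_R$, the $j$-th relation involves only the first $j+1$ generators, for every $j$.
\item In some minimal presentation of $\K_R$, at most one relation involves more than two generators, or at most one generator occurs in more than two relations.
\item $\K_R/Rv$ is a direct sum of cyclic modules for some $v\in\K_R\setminus\m\K_R$.
\item $\mathrm r(R)=2$.
\item $\mathrm r(R)=3$, and some minimal presentation matrix of $\K_R$ has two entries, in different rows and different columns, whose product is zero.
\end{enumerate}
\end{thm}

All rings are commutative and Noetherian. We write $\ell_A(*)$ for length and $\mu_A(*)$ for the minimal number of generators. The set of $n\times n$ matrices with entries in an ideal $\mathfrak a$ is $\M_n(\mathfrak a)$. We denote by $E_{ij}$ the matrix units and by $\adj X$ the adjugate of $X$. Matrices act on column vectors, so the columns of $X$ are the relations of $\Coker X$.

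\section{Square presentations and idealizations}

In this section we reduce Question \ref{Q} to a question about lengths. We first recall an elementary bound.

\begin{lemma}\label{square}
Let $R$ be a non-Gorenstein Cohen-Macaulay local ring with canonical module. Then $\beta_1(\K_R)\ge\beta_0(\K_R)$.
\end{lemma}

\begin{proof}
Reduction modulo a parameter ideal preserves the canonical module and its Betti numbers (\cite[Section 3.3]{BH}), so we may assume that $R$ is Artinian. Let $r=\mathrm r(R)\ge2$, and let $L\subseteq\m R^{\oplus r}$ be the first syzygy module of $\K_R$. Then $\ell_R(L)=(r-1)\ell_R(R)$. If $\mu_R(L)\le r-1$, comparing lengths gives $L\cong R^{\oplus(r-1)}$. This is impossible, since the socle of $R$ kills $L$.
\end{proof}

For the proof of Theorem \ref{T1} we need two facts on an Artinian local ring $A$ and a finitely generated $A$-module $M$. Set $M^\vee=\Hom_A(M,\K_A)$.

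\begin{enumerate}[{\rm (a)}]
\item The canonical module of the idealization $A\ltimes M$ is $M^\vee\times\K_A$, with the action $(a,m)(f,x)=(af,f(m)+ax)$ (\cite[Proof of Theorem 3.3]{GKL}).
\item If $A\cong\End_A(M)$, then the evaluation map $M^\vee\otimes_AM\to\K_A$ is bijective (\cite[Theorem 3.9]{GKL}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) $\Rightarrow$ (2) Let $A$ be the reduction of $R$ modulo a parameter ideal and $X$ a minimal presentation matrix of $\K_A$. Then use $\End_A(\K_A)=A$.

(2) $\Rightarrow$ (1) Let $N=\Coker X$. Passing to $A/\Ann_AN$, we may assume that $A=\End_A(N)$. Set $M=N^\vee$ and $R=A\ltimes M$. By Matlis duality, $M^\vee\cong N$ and $\End_A(M)=A$. Under the description (a), the $R$-linear map
$$R\otimes_AM^\vee=M^\vee\oplus(M\otimes_AM^\vee)\longrightarrow\K_R,\qquad 1\otimes f\mapsto(f,0),$$
is the direct sum of the identity and the evaluation map. It is bijective by (b). Thus $X$ presents $\K_R$ over $R$, so $\beta_0(\K_R)=n\ge\beta_1(\K_R)$. Lemma \ref{square} gives equality.
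\end{proof}

Because $X$ is square, the length of the endomorphism ring is also the length of a cokernel.

\begin{lemma}\label{end}
Let $A$ be an Artinian local ring, $X\in\M_n(A)$, and $N=\Coker X$. Then
$$\ell_A(\End_A(N))=\ell_A\bigl(\M_n(A)/[\M_n(A)X+X\M_n(A)]\bigr).$$
\end{lemma}

\begin{proof}
Right multiplication by $X$ is an endomorphism of the finite length module $\Hom_A(A^{\oplus n},N)=\M_n(A)/X\M_n(A)$. Its kernel is $\End_A(N)$, and its kernel and cokernel have the same length.
\end{proof}

\section{Eliminating a row and a column}

In this section we place the cokernel of Lemma \ref{end} in a family of modules suited to induction. For a ring $A$ and $Y,Z\in\M_k(A)$, set
\begin{align*}
\mathrm B(Y)&=\{UY-YV\mid U,V\in\M_k(A),\ \tr U=\tr V\},\\
\mathrm W(Y,Z)&=\M_k(A)/[\mathrm B(Y)+AZ],\\
\varepsilon(Y,Z)&=\tr((\adj Y)Z).
\end{align*}
The module $\mathrm B(Y)$ and the form $\varepsilon$ are taken from the complex of Gulliksen and Neg{\aa}rd \cite{GN}; we do not need its acyclicity. The formation of $\mathrm W(Y,Z)$ commutes with base change. Modulo $\mathrm B(Y)$ we have $UY\equiv(\tr U)E_{11}Y$ and $YV\equiv(\tr V)E_{11}Y$. Hence
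\begin{equation}\label{start}
\mathrm W(Y,E_{11}Y)=\M_k(A)/[\M_k(A)Y+Y\M_k(A)],\qquad\varepsilon(Y,E_{11}Y)=\det Y.
\end{equation}

We shall make an entry of $Y$ invertible by adding an indeterminate $t$. For an Artinian local ring $(A,\m)$, let $A(t)=A[t]_{\m A[t]}$. This is an Artinian local ring of the same length as $A$, with maximal ideal $\m A(t)$. The following is the usual semicontinuity argument (cf. \cite{S}).

\begin{lemma}\label{semi}
Let $A$ be an Artinian local ring and $H$ a finitely generated $A[t]$-module. Then $\ell_A(H/tH)\ge\ell_{A(t)}(A(t)\otimes_{A[t]}H)$.
\end{lemma}

\begin{proof}
The functions $\ell_A(H/tH)-\ell_A((0):_Ht)$ and $\ell_{A(t)}(A(t)\otimes_{A[t]}H)$ are additive on short exact sequences. When $\m H=(0)$, both equal the rank of $H$ over $(A/\m)[t]$. Hence they agree for all $H$.
\end{proof}

An invertible entry lets us reduce the size of the matrices.

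\begin{lemma}\label{schur}
Let $A$ be a ring, $k\ge2$, and
$$Y=\begin{pmatrix}a&u\\v&Y^\circ\end{pmatrix},\qquad Z=\begin{pmatrix}z&\rho\\\sigma&0\end{pmatrix}$$
matrices in $\M_k(A)$, where $a,z\in A$ and $a$ is a unit. Set
$$Y'=Y^\circ-a^{-1}vu,\qquad Z'=-a^{-1}(\sigma u+v\rho)+a^{-2}z\,vu+a^{-1}z\,E_{11}Y'.$$
Then $\mathrm W(Y',Z')$ is a homomorphic image of $\mathrm W(Y,Z)$, and $\varepsilon(Y,Z)=a\,\varepsilon(Y',Z')$.
\end{lemma}

\begin{proof}
Let $P=\left(\begin{smallmatrix}a^{-1}&0\\-a^{-1}v&I\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}1&-a^{-1}u\\0&I\end{smallmatrix}\right)$, so that $D=PYQ=\left(\begin{smallmatrix}1&0\\0&Y'\end{smallmatrix}\right)$. Since
$$P(UY-YV)Q=(PUP^{-1})D-D(Q^{-1}VQ),$$
the bijection $T\mapsto PTQ$ carries $\mathrm B(Y)$ onto $\mathrm B(D)$. Moreover, $\varepsilon(D,PZQ)=\det(PQ)\,\varepsilon(Y,Z)=a^{-1}\varepsilon(Y,Z)$.

For $T\in\M_k(A)$, let $T^\circ$ be obtained by deleting the first row and column. Define a surjective linear map $\varphi:\M_k(A)\to\M_{k-1}(A)$ by $\varphi(T)=T^\circ+T_{11}E_{11}Y'$. If $\tr U=\tr V$, then
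$$\varphi(UD-DV)=\bigl(U^\circ+(U_{11}-V_{11})E_{11}\bigr)Y'-Y'V^\circ$$
belongs to $\mathrm B(Y')$. Direct multiplication gives $\varphi(PZQ)=Z'$, which proves the first assertion. As $\adj D=\left(\begin{smallmatrix}\det Y'&0\\0&\adj Y'\end{smallmatrix}\right)$, we have $\varepsilon(D,T)=\varepsilon(Y',\varphi(T))$ for every $T$. The second assertion follows.
\end{proof}

The elimination stops at size two, where the strict inequality appears.

\begin{lemma}\label{two}
Let $(A,\m)$ be an Artinian local ring, $Y\in\M_2(\m)$, and $Z\in\M_2(A)$. If $Z_{22}=0$ and $\varepsilon(Y,Z)=0$, then $\ell_A(\mathrm W(Y,Z))>\ell_A(A)$.
\end{lemma}

\begin{proof}
Write $Y=(y_{ij})$ and set
$$(e_1,e_2,e_3,e_4)=(E_{11},E_{12},E_{21},E_{22}),\qquad(b_1,b_2,b_3,b_4)=(y_{22},-y_{21},-y_{12},y_{11}).$$
Then $\varepsilon(Y,e_i)=b_i$. The module $\mathrm B(Y)$ is generated by $E_{12}Y$, $E_{21}Y$, $YE_{12}$, $YE_{21}$, and the matrices $E_{ii}Y-YE_{jj}$. Up to sign, these are exactly the six Koszul relations $b_ie_j-b_je_i$.

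Let $F=Ae_1+Ae_2+Ae_3$ and $\mathfrak b=(b_1,b_2,b_3)$. Let $B\subseteq C\subseteq F$ be the boundaries and cycles in degree one of the Koszul complex on $b_1,b_2,b_3$, and set $H=C/B$. By hypothesis $Z\in C$.

The last coordinate induces a surjection $\mathrm W(Y,Z)\to A/\mathfrak b$, whose kernel is the image of $F$. An element $\sum_{i=1}^3c_i(b_4e_i-b_ie_4)$ lies in $F$ if and only if $\sum_{i=1}^3c_ie_i\in C$. Therefore
$$F\cap[\mathrm B(Y)+AZ]=B+b_4C+AZ.$$
Since $F/C\cong\mathfrak b$, we obtain
$$\ell_A(\mathrm W(Y,Z))=\ell_A(A)+\ell_A\bigl(H/[b_4H+A\overline Z]\bigr).$$

Assume that the last term vanishes. By Nakayama's lemma $H$ is cyclic, so $\ell_A(H)\le\ell_A(A/\mathfrak b)$. Let $H'$ be the first Koszul homology of $b_1,b_2$. It is nonzero, because that Koszul complex has Euler characteristic zero and $A/(b_1,b_2)\ne(0)$. In the exact sequence
$$0\to H'/b_3H'\to H\to(0):_{A/(b_1,b_2)}b_3\to0,$$
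the first term is nonzero and the last has length $\ell_A(A/\mathfrak b)$. This is a contradiction.
\end{proof}

\section{Endomorphism rings and the case where Condition (H) holds}

We now carry out the elimination. Condition (H) ensures that the second matrix remains supported on its first row and column at every step.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $N=\Coker X$. Since $\det X\in\m$ kills $N$, we may pass to $A/(\det X)$ and assume that $\det X=0$. Set $A_0=A$ and $A_{j+1}=A_j(t_{j+1})$ for indeterminates $t_1,t_2,\ldots$.

\begin{claim}
For each $0\le j\le n-2$ there are square matrices $Y_j,Z_j$ over $A_j$, with rows and columns indexed by $j+1,\ldots,n$, which have the following properties.
\begin{enumerate}[{\rm (i)}]
\item The entries of $Y_j$ lie in $\m A_j$, and $\varepsilon(Y_j,Z_j)=0$.
\item For $p,q\ge j+2$, we have $(Y_j)_{pq}=x_{pq}$ and $(Z_j)_{pq}=0$.
\item For $p\ge j+2$, the $(p,j+1)$ entries of $Y_j$ and $Z_j$ lie in $(x_{p1},\ldots,x_{p,j+1})A_j$. For $q\ge j+2$, their $(j+1,q)$ entries lie in $(x_{1q},\ldots,x_{j+1,q})A_j$.
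\item $\ell_A(\End_A(N))\ge\ell_{A_j}(\mathrm W(Y_j,Z_j))$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Take $Y_0=X$ and $Z_0=E_{11}X$. The four properties hold by Lemma \ref{end} and \eqref{start}.

Suppose that $Y_j,Z_j$ are given with $j\le n-3$. Write $t=t_{j+1}$, let $E$ denote the matrix unit in the upper left corner, and put
$$Y=Y_j+tE=\begin{pmatrix}a&u\\v&Y^\circ\end{pmatrix},\qquad Z_j=\begin{pmatrix}z&\rho\\\sigma&0\end{pmatrix}.$$
We have $\adj Y=\adj Y_j+t\left(\begin{smallmatrix}0&0\\0&\adj Y^\circ\end{smallmatrix}\right)$. The zero block of $Z_j$ therefore gives $\varepsilon(Y,Z_j)=\varepsilon(Y_j,Z_j)=0$.

The element $a$ is a unit of $A_{j+1}$. We apply Lemma \ref{schur} over $A_{j+1}$ and set
$$Y_{j+1}=Y^\circ-a^{-1}vu,\qquad Z_{j+1}=-a^{-1}(\sigma u+v\rho)+a^{-2}z\,vu+a^{-1}z\,EY_{j+1}.$$
Then (i) holds for $j+1$. So does (iv), by Lemma \ref{semi} for the $A_j[t]$-module $\mathrm W(Y,Z_j)$, followed by Lemma \ref{schur}.

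By (iii), the $(p,q)$ entries of $vu$, $\sigma u$, and $v\rho$ lie in
$$(x_{p1},\ldots,x_{p,j+1})\,(x_{1q},\ldots,x_{j+1,q})A_{j+1}.$$
When $p,q\ge j+3$, this ideal is zero by Condition (H). As $EY_{j+1}$ is supported on row $j+2$, we get (ii) for $j+1$. Taking $q=j+2$ or $p=j+2$, the same containment gives (iii) for $Y_{j+1}$, and then for $Z_{j+1}$.
\end{proof}

By (i) and (ii), Lemma \ref{two} applies to $Y_{n-2}$ and $Z_{n-2}$. With (iv), it gives
$$\ell_A(\End_A(N))>\ell_{A_{n-2}}(A_{n-2})=\ell_A(A),$$
which completes the proof.
\end{proof}

In positive dimension we have the following. Its hypotheses hold for every non-free semidualizing module, and in particular for $\K_R$ when $R$ is not Gorenstein.

\begin{cor}\label{cm}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$, and $M$ a non-cyclic maximal Cohen-Macaulay $R$-module. Suppose that $R=\End_R(M)$ and $\Ext_R^i(M,M)=(0)$ for $1\le i\le d$. Then $M$ is not the cokernel of a square matrix with entries in $\m$ satisfying Condition {\rm (H)}.
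\end{cor}

\begin{proof}
Suppose that $d>0$, and let $f\in\m$ be $R$-regular. Apply $\Hom_R(M,*)$ to $0\to M\xrightarrow{f}M\to M/fM\to0$. Since $\Ext_R^i(M,M/fM)\cong\Ext_{R/(f)}^i(M/fM,M/fM)$, the hypotheses pass to $M/fM$ over $R/(f)$. Condition (H) also passes to quotients, so we may assume that $d=0$. If $M=\Coker X$ for such a matrix $X$, then $\det X=0$, as $M$ is faithful. Theorem \ref{T2} now contradicts $R=\End_R(M)$.
\end{proof}

\section{The case of canonical modules}

Let $(R,\m)$ be a non-Gorenstein Cohen-Macaulay local ring with canonical module, and set $r=\mathrm r(R)$. We begin with a way of recognizing Hessenberg matrices.

\begin{lemma}\label{graph}
If at most one column of an $n\times n$ matrix has more than two nonzero entries, then permutations of the rows and of the columns bring it into Hessenberg form.
\end{lemma}

\begin{proof}
Choose $n-1$ columns with at most two nonzero entries, and place the remaining column last. Regard the chosen columns as the edges of a graph whose vertices are the rows. A column with fewer than two nonzero entries is counted as a loop, placed at its nonzero entry if it has one.

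List the connected components so that the trees come last. There are $n$ vertices and $n-1$ edges, so the components preceding any given one have, together, at least as many edges as vertices. In each component, order the vertices and edges by growing a spanning tree, and list the other edges afterwards. The $l$-th edge of the component then meets only its first $l+1$ vertices. Consequently, the $j$-th edge of the graph meets only the first $j+1$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assume that $\beta_1(\K_R)\le r$. By Lemma \ref{square}, every minimal presentation matrix of $\K_R$ has size $r\times r$. By Corollary \ref{cm}, it suffices to find one which satisfies Condition (H).

This is immediate in Cases (1) and (4). In Case (2), apply Lemma \ref{graph} to the matrix or to its transpose. In Case (5), move the two entries to the positions $(3,1)$ and $(1,3)$.

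In Case (3), reducing modulo a parameter ideal, we may assume that $R$ is Artinian. Write $\K_R/Rv\cong\bigoplus_{i=2}^rR/\mathfrak a_i$. Each $\mathfrak a_i$ is nonzero, since $\ell_R(\K_R/Rv)<\ell_R(R)$. Generate $\K_R$ by $v$ and by lifts of the generators of these summands, and let $X$ be a corresponding minimal presentation matrix. After the first row is deleted, the $r$ columns of $X$ generate $\bigoplus_{i=2}^r\mathfrak a_ie_i$, where $e_2,\ldots,e_r$ is the standard basis. Hence $\sum_i\mu_R(\mathfrak a_i)\le r$.

After renumbering, we may write $\mathfrak a_i=(a_i)$ for $i<r$ and $\mathfrak a_r=(a_r,b)$. Over a local ring, two generating systems of a module with the same number of elements differ by an invertible matrix. Thus, after column operations, the truncated columns are
$$a_2e_2,\ \ldots,\ a_re_r,\ be_r,$$
and $X$ is a Hessenberg matrix.
\end{proof}

We add one restriction which needs no hypothesis on the shape of the matrix.

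\begin{prop}
Suppose that $R$ is Artinian and $\beta_1(\K_R)=r$. Then
$$\Fitt_0(\K_R/Rv)\subsetneq\Ann_R(\K_R/Rv)$$
for every $v\in\K_R\setminus\m\K_R$.
\end{prop}

\begin{proof}
Let $X$ be a minimal presentation matrix with $v$ as the first generator. Set $L=\K_R/Rv$ and $W=\mathrm W(X,E_{11}X)$, so that $\ell_R(W)=\ell_R(R)$ by Lemma \ref{end}. Let $W_1$ be the image in $W$ of the matrices supported on the first row. Because $\det X=0$, the form $\varepsilon(X,*)$ is defined on $W$, and it maps $W_1$ onto $\Fitt_0(L)$.

The module $W/W_1$ is the cokernel of right multiplication by $X$ on $L^{\oplus r}$, so it has the same length as $\Hom_R(\K_R,L)$. Some homomorphism from $\K_R$ to the socle of $L$ does not kill $v$, whence $\End_R(L)\subsetneq\Hom_R(\K_R,L)$. Therefore
$$\ell_R(R)>\ell_R(\Fitt_0(L))+\ell_R(R/\Ann_RL),$$
and the assertion follows.
\end{proof}

\begin{remark}
For a general $3\times3$ matrix, the first elimination in the proof of Theorem \ref{T2} leaves the entry $-t(x_{11}+t)^{-2}x_{31}x_{13}$ in the lower right corner of $Z_1$. Lemma \ref{two} then does not apply. We do not know whether Theorem \ref{T2} holds without Condition (H). If it does, Theorem \ref{T1} gives an affirmative answer to Question \ref{Q}.
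\end{remark}

We end with two examples which show the limits of the statements above.

\begin{ex}
Let $k$ be a field.
\begin{enumerate}[{\rm (1)}]
\item Let $R=k[x,y]/(x,y)^r$ with $r\ge2$. Then $\K_R$ is minimally presented by the $r\times(r+1)$ matrix with $x$ on the diagonal, $y$ just above it, and zeros elsewhere. Case (1) of Theorem \ref{T3} applies, and $\beta_1(\K_R)=r+1$. Hence the bound is sharp for every type.
\item Let $R=k[[a,b,c,d]]/(ad-bc)$ and $M=\Coker\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $M$ is a non-cyclic maximal Cohen-Macaulay module of rank one over a normal domain, so $\End_R(M)=R$. Hence the vanishing of $\Ext$ cannot be omitted from Corollary \ref{cm}.
\end{enumerate}
\end{ex}

\end{document}
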